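\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qst}[thm]{Question}

\newcommand{\ADS}{\mathrm{ADS}_\lambda}
\newcommand{\Sig}{\boldsymbol{\Sigma}_1}
\newcommand{\Baire}{{}^{\omega}\lambda}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\res}{\mathbin{\restriction}}

\begin{document}
\title{Perfect sets at singular cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let \(\lambda\) be a singular strong limit cardinal of countable cofinality. We prove in ZFC that either Shelah's principle \(\ADS\) holds, or the perfect set property holds for every subset of \(P(\lambda)\) that is \(\Sigma_1\)-definable from parameters in \(H_{\lambda^+}\). The second alternative therefore follows from a strongly compact cardinal below \(\lambda\), from Chang's Conjecture at \(\lambda\), and from Martin's Maximum.
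\end{abstract}

\section{Introduction}
Throughout, \(\lambda\) is a singular strong limit cardinal of countable cofinality, and \(\langle\lambda_n : n<\omega\rangle\) is an increasing sequence of infinite cardinals with supremum \(\lambda\). The sets \(\{x : x\cap\lambda_n = c\}\) generate a topology on \(P(\lambda)\). A subset of \(P(\lambda)\) is {\it perfect} if it is closed and homeomorphic to \(\Baire\), the countable power of the discrete space \(\lambda\). A set has the {\it perfect set property} if it has size at most \(\lambda\) or has a perfect subset. A set or relation is \(\Sig\) if it is definable by a \(\Sigma_1\)-formula with parameters in \(H_{\lambda^+}\).

The \(\Sig\) subsets of \(P(\lambda)\) correspond to the \(\boldsymbol\Sigma^1_2\) sets of reals, whose perfect set property follows from a measurable cardinal \cite{Solovay}. At \(\lambda\), the known results use much more. Building on work of Woodin \cite{Woodin} and Shi \cite{Shi}, Cramer \cite{Cramer} showed that the axiom I0 at \(\lambda\) implies the perfect set property for all sets in \(L(V_{\lambda+1})\). Dimonte, Poveda, and Thei \cite{DPT} obtained a model of this conclusion by forcing from a supercompactness hypothesis.

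Dimonte, Iannella, and L\"ucke \cite{DIL} raise the problem of deriving the perfect set property for smaller classes of sets outright from weaker large cardinals. L\"ucke and M\"uller \cite{LM} did this for \(\Sigma_1\)-definitions with parameters in \(V_\lambda\cup\{\lambda\}\) when \(\lambda\) is a limit of measurable cardinals. In \cite{DIL} it is shown that an I2-embedding at \(\lambda\) allows \(V_\lambda\) and the critical sequence as further parameters, but that it does not suffice for arbitrary parameters. To our knowledge, the only large cardinal axioms shown in the literature to handle arbitrary parameters are rank-to-rank axioms beyond I2.

We solve this problem for the full class \(\Sig\). The main theorem shows that a counterexample always produces an instance of Shelah's incompactness principle \(\ADS\), defined in Section \ref{ADSSection}.

\begin{thm}\label{Main}
If \(\ADS\) fails, then every \(\Sig\) subset of \(P(\lambda)\) has the perfect set property.
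\end{thm}

\begin{cor}\label{MainCor}
Each of the following implies that every \(\Sig\) subset of \(P(\lambda)\) has the perfect set property:
\begin{enumerate}
\item There is a countably complete uniform ultrafilter on \(\lambda^+\).
\item \((\lambda^+,\lambda)\twoheadrightarrow(\mu^+,\mu)\) for some infinite cardinal \(\mu<\lambda\).
\item Martin's Maximum.
\end{enumerate}
\end{cor}

The first hypothesis holds at every \(\lambda\) above a strongly compact cardinal, or even an \(\omega_1\)-strongly compact cardinal. The second is consistent with GCH for \(\lambda=\aleph_\omega\), relative to large cardinals \cite{LMS}.

Theorem \ref{Main} is a special case of a theorem on covering \(\Sig\) sets by \(F_\sigma\) sets (Theorem \ref{Covering}). We also show that if \(\ADS\) fails, then no subset of \(P(\lambda)\) of size greater than \(\lambda\) has a \(\Sig\) wellorder (Theorem \ref{Wellorder}). The central argument is in Section \ref{ChainSection}.

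\section{Almost disjoint sets}\label{ADSSection}
The following principle is due to Shelah \cite{Shelah}; see also \cite{CFM}.

\begin{defn}
\(\ADS\) states that there is a sequence \(\langle A_\alpha:\alpha<\lambda^+\rangle\) of cofinal subsets of \(\lambda\) of order type \(\omega\) such that for each \(\beta<\lambda^+\), the sets \(A_\alpha\) with \(\alpha<\beta\) can be made pairwise disjoint by deleting finitely many points from each.
\end{defn}

The next lemma collects known obstructions to \(\ADS\). For the third, see \cite{CFM}.

\begin{lma}\label{Failure}
Each of the following implies that \(\ADS\) fails:
\begin{enumerate}
\item There is a countably complete uniform ultrafilter on \(\lambda^+\).
\item \((\lambda^+,\lambda)\twoheadrightarrow(\mu^+,\mu)\) for some infinite cardinal \(\mu<\lambda\).
\item For every stationary \(S\subseteq[\lambda^+]^{\aleph_0}\), there is a set \(W\subseteq\lambda^+\) of size \(\aleph_1\) such that \(\cf(\otp W)=\omega_1\) and \(S\cap[W]^{\aleph_0}\) is stationary in \([W]^{\aleph_0}\).
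\end{enumerate}
\begin{proof}
Suppose \(\langle A_\alpha:\alpha<\lambda^+\rangle\) witnesses \(\ADS\). Let \(A_\alpha^n\) be \(A_\alpha\) without its first \(n\) elements. For \(\beta<\lambda^+\), fix \(g_\beta:\beta\to\omega\) such that the sets \(A_\alpha^{g_\beta(\alpha)}\) for \(\alpha<\beta\) are pairwise disjoint.

Let \(U\) be as in (1). For each \(\alpha\) there is \(g(\alpha)<\omega\) such that \(g_\beta(\alpha)=g(\alpha)\) for \(U\)-almost all \(\beta\). The sets \(A_\alpha^{g(\alpha)}\) are then \(\lambda^+\) pairwise disjoint nonempty subsets of \(\lambda\), which is impossible.

Assume (2), and apply it to the functions sending \(\alpha\) to the \(n\)-th element of \(A_\alpha\). We obtain \(B\subseteq\lambda^+\) of size \(\mu^+\) with \(|\bigcup_{\alpha\in B}A_\alpha|\leq\mu\). Since \(B\) is bounded in \(\lambda^+\), this union has \(\mu^+\) pairwise disjoint nonempty subsets, which is again impossible.

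Assume (3), and let \(S=\{a\in[\lambda^+]^{\aleph_0} : A_{\sup a}\subseteq a\}\). Given \(F:[\lambda^+]^{<\omega}\to\lambda^+\), take an ordinal \(\alpha\in(\lambda,\lambda^+)\) of cofinality \(\omega\) that is closed under \(F\). If \(c\) is a countable cofinal subset of \(\alpha\), then the closure of \(A_\alpha\cup c\) under \(F\) belongs to \(S\). Thus \(S\) is stationary. Take \(W\) as in (3) and let \(\beta=\sup W\). Every countable \(a\subseteq W\) has \(\sup a<\beta\). Choose distinct points \(\xi_\alpha\in A_\alpha\) for \(\alpha<\beta\). The map \(a\mapsto\xi_{\sup a}\) is a choice function on \(S\cap[W]^{\aleph_0}\), so it is constant on a stationary set. Then \(\sup a\) is constant on a cofinal subset of \([W]^{\aleph_0}\), a contradiction.
\end{proof}
\end{lma}

Martin's Maximum implies condition (3) by Foreman--Magidor--Shelah \cite{FMS}. Corollary \ref{MainCor} therefore follows from Theorem \ref{Main} and Lemma \ref{Failure}.

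To prove that \(\ADS\) holds, we will use the following criterion.

\begin{lma}\label{Criterion}
Suppose \(\langle{\sim_n}:n<\omega\rangle\) is a sequence of equivalence relations on \(\lambda^+\) with the following properties:
\begin{enumerate}
\item Each \(\sim_n\) has at most \(\lambda\) classes, and \(\sim_{n+1}\) refines \(\sim_n\).
\item If \(\alpha\neq\alpha'\), then \(\alpha\not\sim_n\alpha'\) for some \(n\).
\item Every nonempty \(B\in[\lambda^+]^{<\lambda}\) without a largest element is a union \(\bigcup_{n<\omega}B_n\), where each \(\sim_n\)-class meets \(B_n\) in a set that is bounded below \(\sup B\).
\end{enumerate}
Then \(\ADS\) holds.
\begin{proof}
Call a set {\it \(n\)-discrete} if it meets each \(\sim_n\)-class in at most one point. Call it {\it \(\sigma\)-discrete} if it is a countable union of sets, each of which is \(n\)-discrete for some \(n\). An \(n\)-discrete set is \(k\)-discrete for all \(k\geq n\). So after reindexing and inserting empty sets, any \(\sigma\)-discrete set can be written as a disjoint union \(\bigcup_{k<\omega}D_k\) in which \(D_k\) is \(k\)-discrete.

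We show by induction on \(\otp B\) that every \(B\in[\lambda^+]^{<\lambda}\) is \(\sigma\)-discrete. The zero and successor cases are trivial. In the limit case, take the sets \(B_n\) given by (3). Fix \(n\). For each \(\sim_n\)-class \(C\), we have \(\otp(B_n\cap C)<\otp B\), so \(B_n\cap C=\bigcup_k D_{C,k}\) with \(D_{C,k}\) being \(k\)-discrete. For fixed \(k\), the set \(\bigcup_C D_{C,k}\) is \(\max(n,k)\)-discrete. Hence each \(B_n\) is \(\sigma\)-discrete, and so is \(B\).

Let \([\alpha]_n\) be the \(\sim_n\)-class of \(\alpha\). By (1), there is an injection \(c\) from \(\{(n,[\alpha]_n): n<\omega,\ \alpha<\lambda^+\}\) into \(\lambda\) such that \(c(n,[\alpha]_n)\geq\lambda_n\). Then
\[A_\alpha=\{c(n,[\alpha]_n):n<\omega\}\]
is cofinal in \(\lambda\) and has order type \(\omega\).

Fix \(\beta<\lambda^+\). Since \(\beta\) is a countable union of sets of size less than \(\lambda\), it is \(\sigma\)-discrete. Write \(\beta=\bigcup_k D_k\) as above. For \(\alpha\in D_k\), only finitely many elements of \(\bigcup_{i\leq k}D_i\) are \(\sim_k\)-equivalent to \(\alpha\). By (2), there is \(n(\alpha)\geq k\) such that no element of \(\bigcup_{i\leq k}D_i\) other than \(\alpha\) is \(\sim_{n(\alpha)}\)-equivalent to \(\alpha\). The sets \(\{c(n,[\alpha]_n):n\geq n(\alpha)\}\) for \(\alpha<\beta\) are then pairwise disjoint.
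\end{proof}
\end{lma}

\section{Analytic sets}
The material in this section is standard in substance; see \cite{Stone}, \cite{LM}, and \cite{DMR}. We prove it in the form we will use.

\begin{defn}
A {\it space} is a topological space homeomorphic to a closed subset of \(\Baire\). A subset of a space is {\it analytic} if it is a continuous image of a space, and {\it coanalytic} if its complement is analytic. An {\it \(F_\sigma\) set} is a union of countably many closed sets.
\end{defn}

The class of spaces is closed under closed subsets, countable products, and disjoint unions of size at most \(\lambda\). An open subset of a space is a disjoint union of at most \(\lambda\) clopen sets, so it is analytic. As in the classical case, it follows that the analytic sets are closed under countable unions, countable intersections, continuous images, and continuous preimages.

If \(T\) is a tree on \(\lambda\times\lambda\) and \(z\in\Baire\), let \(T_z=\{t:(z\res|t|,t)\in T\}\). A continuous function on a closed set has a closed graph. Hence every coanalytic subset of \(\Baire\) has the form \(\{z:T_z\text{ is wellfounded}\}\) for some such tree \(T\).

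We next topologize structures with universe \(\lambda\). For \(\eta<\lambda\), let \(q_n(\eta)=\eta\) if \(\eta<\lambda_n\). Otherwise let \(q_n(\eta)=\lambda_m\), where \(\lambda_m\leq\eta<\lambda_{m+1}\).

\begin{defn}
For a countable language \(L\), let \(\mathrm{Str}(L)\) be the set of \(L\)-structures with universe \(\lambda\). Set \(\mathcal A\equiv_n\mathcal B\) if the relations of \(\mathcal A\) and \(\mathcal B\) agree on tuples from \(\lambda_n\), and
\[q_n(f^{\mathcal A}(\vec\xi\,))=q_n(f^{\mathcal B}(\vec\xi\,))\]
for all function symbols \(f\) and all tuples \(\vec\xi\) from \(\lambda_n\). Constants count as nullary functions. We give \(\mathrm{Str}(L)\) the topology generated by the \(\equiv_n\)-classes for \(n<\omega\).
\end{defn}

When \(L\) consists of one unary predicate, \(\mathrm{Str}(L)\) is \(P(\lambda)\).

\begin{lma}\label{Structures}
\(\mathrm{Str}(L)\) is a space. The models of any set of universal sentences form a closed subset of it, even if the sentences also mention fixed relations on \(\lambda\).
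\begin{proof}
The relation \(\equiv_n\) has at most \(2^{\lambda_n}<\lambda\) classes and is refined by \(\equiv_{n+1}\), and the intersection of these relations is equality. For the first assertion it remains to show that if \(\mathcal A_{n+1}\equiv_n\mathcal A_n\) for all \(n\), then some \(\mathcal A\) satisfies \(\mathcal A\equiv_n\mathcal A_n\) for all \(n\). The truth value of a relation at a given tuple is eventually constant along the sequence. Given \(f\) and a tuple \(\vec\xi\) from \(\lambda_n\), take \(m\geq n\) with \(f^{\mathcal A_n}(\vec\xi\,)<\lambda_m\). Then \(f^{\mathcal A_k}(\vec\xi\,)<\lambda_m\) for all \(k\geq n\), so this value is constant for \(k\geq m\). The eventual values define \(\mathcal A\).

Each map \(\mathcal A\mapsto f^{\mathcal A}(\vec\xi\,)\) is locally constant. The same then holds for the value of a term, and for the truth value of a quantifier-free formula, at a fixed tuple. A universal sentence therefore defines an intersection of clopen sets.
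\end{proof}
\end{lma}

\begin{lma}\label{Representation}
Suppose \(X\subseteq P(\lambda)\) is \(\Sig\). Then there are a space \(C\), a continuous \(\pi:C\to P(\lambda)\), a coanalytic \(W\subseteq C\), and an analytic relation \({\preceq}\subseteq C\times C\) such that:
\begin{enumerate}
\item \(X=\pi[W]\).
\item If \(a,b\in W\), then \(a\preceq b\) or \(b\preceq a\).
\item If \(a\preceq b\) and \(b\in W\), then \(a\in W\).
\end{enumerate}
\begin{proof}
Coding the parameter by a set \(d\subseteq\lambda\), we have \(X=\{x\subseteq\lambda:\varphi(x,d)\}\) for a \(\Sigma_1\)-formula \(\varphi\). Consider structures \((\lambda,P,E,\lhd,i,c_0,c_1)\), with \(P\) a unary predicate and \(i\) a unary function, that satisfy the following:
\begin{itemize}
\item \(\lhd\) is a strict linear order, and \(E\subseteq{\lhd}\) is an extensional relation.
\item For each \(\xi<\lambda\), the set of \(E\)-predecessors of \(i(\xi)\) is \(i[\xi]\).
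\item The sets of \(E\)-predecessors of \(c_0\) and \(c_1\) are \(i[P]\) and \(i[d]\), respectively.
\item \((\lambda,E)\vDash\varphi(c_0,c_1)\).
\end{itemize}
These requirements form a first order sentence mentioning the fixed relations \(<\) and \(d\). Let \(C\) be the set of models of its Skolemization with universe \(\lambda\). This is a space by Lemma \ref{Structures}. For \(a,b\in C\), let \(\pi(a)=P^a\), put \(a\in W\) if \(\lhd^a\) is a wellorder, and put \(a\preceq b\) if \((\lambda,\lhd^a)\) embeds into \((\lambda,\lhd^b)\).

Adding constants for an infinite descending sequence shows that \(C\setminus W\) is the image of a closed set under a reduct map, so it is analytic. Adding a function symbol for the embedding shows in the same way that \(\preceq\) is analytic. Conditions (2) and (3) are clear.

If \(a\in W\), then the transitive collapse of \((\lambda,E^a)\) sends \(i(\xi)\) to \(\xi\), \(c_0\) to \(P^a\), and \(c_1\) to \(d\). Hence \(P^a\in X\) by upward absoluteness. Conversely, if \(x\in X\), there is a transitive set \(M\) of size \(\lambda\) such that \(\lambda\cup\{x,d\}\subseteq M\) and \(M\vDash\varphi(x,d)\). Take a wellorder of \(M\) extending \(\in\), transfer everything to \(\lambda\) by a bijection, and add Skolem functions. This gives \(a\in W\) with \(\pi(a)=x\).
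\end{proof}
\end{lma}

The last lemma of this section goes back to Stone \cite{Stone}.

\begin{lma}\label{Stone}
Every analytic subset of \(P(\lambda)\) has the perfect set property.
\begin{proof}
Suppose \(Z\subseteq\Baire\) is closed, \(g:Z\to P(\lambda)\) is continuous, and \(|g[Z]|>\lambda\). For \(s\in\lambda^{<\omega}\), let \(Z_s=\{z\in Z:s\subseteq z\}\), and call \(s\) {\it large} if \(|g[Z_s]|>\lambda\). A {\it cell of level \(n\)} is a set \(\{x:x\cap\lambda_n=c\}\) with \(c\subseteq\lambda_n\).

Suppose \(s\) is large and \(\mu<\lambda\) is an infinite cardinal. Let \(Z'\) consist of the points of \(Z_s\) all of whose initial segments are large. Then \(|g[Z_s\setminus Z']|\leq\lambda\), so \(|g[Z']|>\lambda>\mu^{\aleph_0}\). Thus for all sufficiently large \(n\), the set \(g[Z']\) meets at least \(\mu\) cells of level \(n\). By continuity, each of these cells contains \(g[Z_t]\) for some large \(t\supsetneq s\).

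Apply this to \(s\) with \(\mu=\omega\), obtaining extensions \(s_k\) for \(k<\omega\) in distinct cells of one level. Then apply it to each \(s_k\) with \(\mu=\lambda_k\), using a higher level. We obtain \(\lambda\) pairwise disjoint cells, of levels as high as we like, each containing \(g[Z_t]\) for some large \(t\supsetneq s\). Every point of \(P(\lambda)\) has a neighborhood meeting at most one of these cells, so their union is closed.

Starting with \(t_\emptyset=\emptyset\) and \(O_\emptyset=P(\lambda)\), we can therefore choose large sequences \(t_v\) and sets \(O_v\supseteq g[Z_{t_v}]\), for \(v\in\lambda^{<\omega}\), as follows. Each \(t_{v^\frown\xi}\) properly extends \(t_v\). The sets \(O_{v^\frown\xi}\) for \(\xi<\lambda\) are pairwise disjoint cells of level greater than \(|v|\), and their union is a closed subset of \(O_v\). Define
\[\iota(y)=g\Big(\bigcup_{k<\omega} t_{y\res k}\Big).\]
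This is the unique point of \(\bigcap_k O_{y\res k}\). The map \(\iota\) is a continuous injection sending \(\{y:v\subseteq y\}\) onto \(O_v\cap\ran\iota\), so it is a homeomorphism onto its range. If \(x\) is in the closure of \(\ran\iota\) and \(x\in O_v\), then \(x\in O_{v^\frown\xi}\) for some \(\xi\). It follows that \(\ran\iota\) is closed, and so it is a perfect subset of \(g[Z]\).
\end{proof}
\end{lma}

\section{Long chains in coanalytic sets}\label{ChainSection}
Say that a relation \(R\) is {\it total} on \(Y\) if \(y\mathrel{R}y'\) or \(y'\mathrel{R}y\) holds for all \(y,y'\in Y\), including \(y=y'\).

\begin{thm}\label{Chain}
Suppose \(Y\) is a coanalytic subset of a space \(Z\), and \(R\subseteq Z\times Z\) is an \(F_\sigma\) relation that is total on \(Y\). Suppose \(\langle z_\alpha:\alpha<\lambda^+\rangle\) is a sequence in \(Y\) such that \(z_\alpha\mathrel{R}z_\beta\) fails whenever \(\beta<\alpha\). Then \(\ADS\) holds.
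\end{thm}

The proof runs a derivative, in the style of the Mansfield--Solovay theorem \cite{Mansfield,Solovay}, on small pieces of a tree for \(Y\). The derivative bounds the position of a point \(z_\alpha\) in terms of a fragment of its rank function. There are too many such fragments to classify the points directly. However, the bounds are small ordinals, and they are computed from only the isomorphism type of the piece and the fragment. Recording them gives the equivalence relations required by Lemma \ref{Criterion}.

{\it For the rest of the section, fix \(Z\), \(Y\), \(R\), and \(\langle z_\alpha:\alpha<\lambda^+\rangle\) as in the theorem.} We may take \(Z\) to be a closed subset of \(\Baire\). Then \(Y\) is coanalytic in \(\Baire\), so fix a tree \(T\) on \(\lambda\times\lambda\) such that \(z\in Y\) if and only if \(T_z\) is wellfounded. The points \(z_\alpha\) are distinct, since \(R\) is reflexive on \(Y\).

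An ordinal-valued function \(r\) {\it ranks} a tree \(S\) if \(r(t')<r(t)\) whenever \(t\subsetneq t'\) belong to \(S\). For each \(\alpha<\lambda^+\), fix \(r_\alpha:\lambda^{<\omega}\to\lambda^+\) that ranks \(T_{z_\alpha}\).

\begin{defn}
A {\it sample} is a pair \((\sigma,B)\) such that:
\begin{enumerate}
\item \(\sigma\in[\lambda]^{<\lambda}\), and \(B\in[\lambda^+]^{<\lambda}\) is nonempty and has no largest element.
\item \(z_\alpha\in{}^\omega\sigma\) for all \(\alpha\in B\).
\item If \(z\in{}^\omega\sigma\setminus Y\), then \(T_z\) has an infinite branch in \({}^\omega\sigma\).
\end{enumerate}
\end{defn}

\begin{lma}\label{Samples}
If \(B\in[\lambda^+]^{<\lambda}\) is nonempty and has no largest element, then \((\sigma,B)\) is a sample for some \(\sigma\).
\begin{proof}
Let \(\mu=|B|^{\aleph_0}<\lambda\). Build a continuous increasing sequence \(\langle\sigma_\xi:\xi\leq\omega_1\rangle\) of sets of size at most \(\mu\), starting from \(\sigma_0=\bigcup_{\alpha\in B}\ran z_\alpha\). To form \(\sigma_{\xi+1}\), add the range of an infinite branch of \(T_z\) for each \(z\in{}^\omega\sigma_\xi\setminus Y\). Then \(\sigma=\sigma_{\omega_1}\) works.
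\end{proof}
\end{lma}

\begin{defn}
Suppose \((\sigma,B)\) is a sample. Let \(e:\tau\to\sigma\) and \(\langle\alpha_i:i<\gamma\rangle\) be the increasing enumerations of \(\sigma\) and \(B\). The {\it pattern} of the sample is
\[p=\big(\langle\tau_n:n<\omega\rangle,\ \bar T,\ \langle\bar z_i:i<\gamma\rangle\big),\]
where
\[\tau_n=\otp(\sigma\cap\lambda_n),\qquad \bar T=\{(s,t):(e\circ s,e\circ t)\in T\},\qquad \bar z_i=e^{-1}\circ z_{\alpha_i}.\]
\end{defn}

The pattern determines \(\gamma\) and \(\tau=\sup_n\tau_n\). Whenever a pattern \(p\) is under discussion, the symbols \(\tau\), \(\tau_n\), \(\gamma\), \(\bar T\), and \(\bar z_i\) refer to \(p\).

\begin{defn}
An {\it \(n\)-node} of a pattern \(p\) is a pair \((s,\rho)\) with \(s\in{}^n\tau\) and \(\rho:\tau_n^{<\omega}\to\lambda^+\). For \(z\in{}^\omega\tau\) and \(r:\tau^{<\omega}\to\lambda^+\), let \((z,r)|n\) be the \(n\)-node \((z\res n,\ r\res\tau_n^{<\omega})\).
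\end{defn}

\begin{lma}\label{Bounding}
For every pattern \(p\), there is a function \(\Phi_p\) from the nodes of \(p\) into \(\gamma\) with the following property. If \(i<\gamma\) and \(r:\tau^{<\omega}\to\lambda^+\) ranks \(\bar T_{\bar z_i}\), then
\[i\leq\Phi_p\big((\bar z_i,r)|n\big)\quad\text{for all sufficiently large }n.\]
\begin{proof}
Let \(\Gamma_0\) be the set of pairs \((i,r)\) as in the statement. For \(\Gamma\subseteq\Gamma_0\) and an \(n\)-node \(u\), let
\[I(\Gamma,u)=\{i<\gamma:\text{for some }r,\ (i,r)\in\Gamma\text{ and }(\bar z_i,r)|n=u\}.\]
Define a decreasing sequence of sets \(\Gamma_\xi\) by taking intersections at limit stages and setting
\[\Gamma_{\xi+1}=\{(i,r)\in\Gamma_\xi: I(\Gamma_\xi,(\bar z_i,r)|n)\text{ is cofinal in }\gamma\text{ for all }n\}.\]
Let \(\Gamma_\infty\) be its eventual value.

We claim that \(\Gamma_\infty=\emptyset\). Suppose not, and fix a sample \((\sigma,B)\) with pattern \(p\), with enumerations \(e\) and \(\langle\alpha_i:i<\gamma\rangle\). Let \(K\) be the set of pairs \((z,r)\), with \(z\in{}^\omega\tau\) and \(r:\tau^{<\omega}\to\lambda^+\), such that \(I(\Gamma_\infty,(z,r)|n)\neq\emptyset\) for all \(n\). Let the distance between distinct points of \(K\) be \(2^{-n}\), where \(n\) is least such that their \(n\)-nodes differ. Since \(\tau^{<\omega}=\bigcup_n\tau_n^{<\omega}\), this makes \(K\) a complete metric space. It is nonempty, because it contains \((\bar z_i,r)\) whenever \((i,r)\in\Gamma_\infty\).

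If \((z,r)\in K\), then \(r\) ranks \(\bar T_z\). To see this, suppose \(t\subsetneq t'\) belong to \(\bar T_z\). Take \(n\geq|t'|\) with \(t'\in\tau_n^{<\omega}\), and take \((i,r')\in\Gamma_\infty\) with \((\bar z_i,r')|n=(z,r)|n\). Then \(t,t'\in\bar T_{\bar z_i}\), so \(r(t')=r'(t')<r'(t)=r(t)\).

It follows that \(T_{e\circ z}\) has no infinite branch in \({}^\omega\sigma\). By the definition of a sample, \(e\circ z\in Y\). Thus \(\phi(z,r)=e\circ z\) defines a continuous map \(\phi:K\to Y\). Moreover:
\begin{equation}\label{Cofinal}
\text{if }O\subseteq K\text{ is nonempty and open, then }\{i<\gamma:z_{\alpha_i}\in\phi[O]\}\text{ is cofinal in }\gamma.
\end{equation}
Indeed, there is an \(n\)-node \(u\) with \(I(\Gamma_\infty,u)\neq\emptyset\) such that \(O\) contains every point of \(K\) whose \(n\)-node is \(u\). Since \(\Gamma_\infty\) is fixed by the derivative, \(I(\Gamma_\infty,u)\) is cofinal in \(\gamma\). For each \(i\in I(\Gamma_\infty,u)\), we have \(z_{\alpha_i}=e\circ\bar z_i\in\phi[O]\).

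Write \(R=\bigcup_k R_k\) with each \(R_k\) closed. Since \(R\) is total on \(Y\), the space \(K\times K\) is covered by the closed sets \(\{(a,b):\phi(a)\mathrel{R_k}\phi(b)\}\) and their mirror images. By the Baire category theorem, there are nonempty open sets \(O_0,O_1\subseteq K\) with \(\phi[O_0]\times\phi[O_1]\subseteq R\). Using \eqref{Cofinal}, choose \(j\) with \(z_{\alpha_j}\in\phi[O_1]\), and then \(i>j\) with \(z_{\alpha_i}\in\phi[O_0]\). Now \(z_{\alpha_i}\mathrel{R}z_{\alpha_j}\) and \(\alpha_j<\alpha_i\), contrary to our hypothesis. This proves the claim.

For each node \(u\), there is therefore a least \(\xi(u)\) such that \(I(\Gamma_{\xi(u)},u)\) is bounded in \(\gamma\). Let \(\Phi_p(u)<\gamma\) be an upper bound for this set. Given \((i,r)\in\Gamma_0\), take \(\xi\) with \((i,r)\in\Gamma_\xi\setminus\Gamma_{\xi+1}\), and let \(u_n=(\bar z_i,r)|n\). The sets \(I(\Gamma_\xi,u_n)\) decrease with \(n\), and one of them is bounded. So \(\xi(u_n)\leq\xi\) for all sufficiently large \(n\). For these \(n\) we have \((i,r)\in\Gamma_{\xi(u_n)}\), hence \(i\in I(\Gamma_{\xi(u_n)},u_n)\), and hence \(i\leq\Phi_p(u_n)\).
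\end{proof}
\end{lma}

\begin{proof}[Proof of Theorem \ref{Chain}]
Fix one function \(\Phi_p\) as in Lemma \ref{Bounding} for each pattern \(p\). Let \(\mathcal P_n\) be the set of patterns with \(\tau,\gamma<\lambda_n\). Then \(|\mathcal P_n|\leq 2^{\lambda_n}\), and each pattern belongs to \(\mathcal P_n\) for all sufficiently large \(n\).

An {\it \(n\)-test} is a triple \((p,s,h)\) such that \(p\in\mathcal P_n\) and, for some \(m\leq n\), we have \(s\in{}^m\tau\) and \(h:\tau_m\to\lambda_m\). For \(\alpha<\lambda^+\), define \(r_\alpha^h:\tau_m^{<\omega}\to\lambda^+\) by
\[r_\alpha^h(t)=r_\alpha(h\circ t).\]
Then \((s,r_\alpha^h)\) is an \(m\)-node of \(p\). The {\it value} of the test at \(\alpha\) is \(\Phi_p(s,r_\alpha^h)\), an ordinal below \(\lambda_n\).

Set \(\alpha\sim_n\alpha'\) if \(z_\alpha\res n=z_{\alpha'}\res n\) and every \(n\)-test has the same value at \(\alpha\) as at \(\alpha'\). We verify the hypotheses of Lemma \ref{Criterion}.

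There are at most \(2^{\lambda_n}\) many \(n\)-tests, so \(\sim_n\) has at most \(\lambda\cdot 2^{2^{\lambda_n}}=\lambda\) classes. Every \(n\)-test is an \((n+1)\)-test, so \(\sim_{n+1}\) refines \(\sim_n\). This gives (1). Condition (2) holds because the \(z_\alpha\) are distinct.

For (3), suppose \(B\in[\lambda^+]^{<\lambda}\) is nonempty and has no largest element. By Lemma \ref{Samples}, there is a sample \((\sigma,B)\). Let \(p\) be its pattern, and let \(e\) and \(\langle\alpha_i:i<\gamma\rangle\) be its enumerations. Let \(h_n=e\res\tau_n\), which maps \(\tau_n\) into \(\lambda_n\). For \(i<\gamma\), the function \(t\mapsto r_{\alpha_i}(e\circ t)\) ranks \(\bar T_{\bar z_i}\), and its restriction to \(\tau_n^{<\omega}\) is \(r_{\alpha_i}^{h_n}\). So if we put
\[b_n(i)=\Phi_p\big(\bar z_i\res n,\ r_{\alpha_i}^{h_n}\big),\]
then \(i\leq b_n(i)\) for all sufficiently large \(n\). Let \(B_n=\{\alpha_i: i<\gamma,\ i\leq b_n(i)\}\) if \(p\in\mathcal P_n\), and let \(B_n=\emptyset\) otherwise. Then \(B=\bigcup_n B_n\).

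Suppose \(\alpha_i,\alpha_j\in B_n\) and \(\alpha_i\sim_n\alpha_j\). Then \(\bar z_i\res n=\bar z_j\res n\), so \(b_n(i)\) and \(b_n(j)\) are the values of the same \(n\)-test \((p,\bar z_i\res n,h_n)\) at \(\alpha_i\) and \(\alpha_j\). Therefore
\[j\leq b_n(j)=b_n(i)<\gamma.\]
Thus the intersection of \(B_n\) with the \(\sim_n\)-class of \(\alpha_i\) is bounded by \(\alpha_{b_n(i)}<\sup B\). This proves (3), and Lemma \ref{Criterion} yields \(\ADS\).
\end{proof}

\section{Covering by \(F_\sigma\) sets}
When \(\ADS\) fails, a \(\Sig\) set is small whenever all of its analytic subsets are small, in the following general sense.

\begin{thm}\label{Covering}
Assume \(\ADS\) fails. Suppose \(X\subseteq P(\lambda)\) is \(\Sig\) and \(\mathcal F\) is any family of \(F_\sigma\) subsets of \(P(\lambda)\). If every analytic subset of \(X\) is contained in a member of \(\mathcal F\), then \(X\) is covered by at most \(\lambda\) members of \(\mathcal F\).
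\begin{proof}
Take \(C\), \(\pi\), \(W\), and \(\preceq\) as in Lemma \ref{Representation}. For \(a\in W\), the set
\[X_a=\{\pi(b):b\preceq a\}\]
is an analytic subset of \(X\) that contains \(\pi(a)\).

Let \(N=\prod_{k,n<\omega}P(P(\lambda_n))\), where each factor is discrete. Since the factors have size less than \(\lambda\), \(N\) is a space. For \(w\in N\), let
\[F(w)=\{x\subseteq\lambda:\exists k\ \forall n\ \ x\cap\lambda_n\in w_{k,n}\}.\]
Every \(F_\sigma\) subset of \(P(\lambda)\) has the form \(F(w)\), and the relation \(x\in F(w)\) is \(F_\sigma\) in \(P(\lambda)\times N\). Let
\[Y=\{(a,w)\in W\times N: X_a\subseteq F(w)\}.\]
The complement of \(Y\) in \(C\times N\) is the union of \((C\setminus W)\times N\) and the projection of the analytic set \(\{(a,w,b):b\preceq a\text{ and }\pi(b)\notin F(w)\}\). Hence \(Y\) is coanalytic.

Define an \(F_\sigma\) relation \(R\) on \(C\times N\) by
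\[(a,w)\mathrel{R}(a',w')\iff\pi(a)\in F(w').\]
If \((a,w),(a',w')\in Y\) and \(a\preceq a'\), then \(\pi(a)\in X_{a'}\subseteq F(w')\). Since \(\preceq\) is total on \(W\), it follows that \(R\) is total on \(Y\).

Suppose \(X\) is not covered by at most \(\lambda\) members of \(\mathcal F\). By recursion on \(\alpha<\lambda^+\), choose \(a_\alpha\in W\) and then \(w_\alpha\in N\) such that
\[\pi(a_\alpha)\notin\bigcup_{\beta<\alpha}F(w_\beta)\qquad\text{and}\qquad X_{a_\alpha}\subseteq F(w_\alpha)\in\mathcal F.\]
The points \(z_\alpha=(a_\alpha,w_\alpha)\) belong to \(Y\), and \(z_\alpha\mathrel{R}z_\beta\) fails whenever \(\beta<\alpha\). By Theorem \ref{Chain}, \(\ADS\) holds, contrary to assumption.
\end{proof}
\end{thm}

\begin{proof}[Proof of Theorem \ref{Main}]
Let \(\mathcal F\) be the family of \(F_\sigma\) subsets of \(P(\lambda)\) of size at most \(\lambda\). The closure of a set of size \(\mu<\lambda\) has size at most \(\mu^{\aleph_0}<\lambda\). Since \(\cf(\lambda)=\omega\), every subset of \(P(\lambda)\) of size at most \(\lambda\) is therefore contained in a member of \(\mathcal F\).

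Suppose \(X\) is \(\Sig\) and has no perfect subset. By Lemma \ref{Stone}, every analytic subset of \(X\) has size at most \(\lambda\). By Theorem \ref{Covering}, \(X\) is covered by at most \(\lambda\) members of \(\mathcal F\). Hence \(|X|\leq\lambda\).
\end{proof}

Other choices of \(\mathcal F\) give other dichotomies. For example, let \(\langle\kappa_n:n<\omega\rangle\) be an increasing sequence of regular cardinals cofinal in \(\lambda\). Setting \(\kappa_{-1}=0\), the map \(f\mapsto\{\kappa_{n-1}+f(n):n<\omega\}\) identifies \(\prod_n\kappa_n\) with a closed subset of \(P(\lambda)\).

\begin{cor}
Assume \(\ADS\) fails. If a \(\Sig\) subset of \(\prod_n\kappa_n\) is unbounded under eventual domination, then it has an unbounded analytic subset.
\begin{proof}
Apply Theorem \ref{Covering} to the \(F_\sigma\) sets \(\{f:f\leq^* g\}\) for \(g\in\prod_n\kappa_n\). If every analytic subset of the given set is bounded, then there are functions \(g_\xi\) for \(\xi<\lambda\) such that each element of the set is eventually dominated by some \(g_\xi\). The single function \(n\mapsto\sup\{g_\xi(n):\xi<\kappa_{n-1}\}\) is then a bound for the whole set.
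\end{proof}
\end{cor}

\section{Definable wellorders}
We finish with an application to wellorders. The argument adapts Kechris's proof \cite{Kechris} of Mansfield's theorem on \(\Sigma^1_2\) wellorders of the reals.

\begin{thm}\label{Wellorder}
If some subset of \(P(\lambda)\) of size greater than \(\lambda\) has a \(\Sig\) wellorder, then \(\ADS\) holds.
\begin{proof}
Suppose \(\prec\) is a \(\Sig\) wellorder of such a set \(D\), and assume towards a contradiction that \(\ADS\) fails. We construct perfect sets \(P_0\supseteq P_1\supseteq\cdots\) and continuous injections \(f_n:P_n\to D\). We arrange that all elements of \(P_{n+1}\) have the same intersection with \(\lambda_n\), and that \(f_{n+1}(x)\prec f_n(x)\) for all \(x\in P_{n+1}\).

The set \(D\) is the field of \(\prec\), so it is \(\Sig\). By Theorem \ref{Main}, it has a perfect subset \(P_0\). Let \(f_0\) be the identity.

Given \(P_n\) and \(f_n\), take a continuous involution \(h\) of \(P_n\) without fixed points. This exists since \(P_n\) is homeomorphic to \(\Baire\). Let
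\[A=\{x\in P_n:f_n(h(x))\prec f_n(x)\}.\]
Then \(P_n=A\cup h[A]\), so \(|A|>\lambda\). The graphs of \(f_n\) and \(f_n\circ h\) are closed. A closed set is \(\Sig\), with the sequence of its traces on the cardinals \(\lambda_m\) as a parameter. Hence \(A\) is \(\Sig\), and by Theorem \ref{Main} it has a perfect subset. Passing to the image of a small basic clopen subset of \(\Baire\), we obtain a perfect set \(P_{n+1}\subseteq A\) whose elements all agree below \(\lambda_n\). Let \(f_{n+1}=(f_n\circ h)\res P_{n+1}\).

The sets \(P_n\) are closed, nonempty, and decreasing, and the elements of \(P_{n+1}\) agree below \(\lambda_n\). So there is a point \(x\in\bigcap_n P_n\). Then \(\langle f_n(x):n<\omega\rangle\) is an infinite \(\prec\)-descending sequence, a contradiction.
\end{proof}
\end{thm}

\begin{cor}
If there is a strongly compact cardinal below \(\lambda\), then no wellorder of \(H_{\lambda^+}\) is \(\Sigma_1\)-definable from parameters in \(H_{\lambda^+}\).\qed
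\end{cor}

The proof of Lemma \ref{Bounding} depends on the fact that membership in a coanalytic set is certified by a rank function. It does not apply to more complicated sets.

\begin{qst}
Suppose \(\ADS\) fails. Does every subset of \(P(\lambda)\) that is definable from parameters over \(H_{\lambda^+}\) have the perfect set property?
\end{qst}

\end{document}
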